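# Feedback Increases the Capacity of a Single-Server Queue Unless the Service Time Is Shifted Memoryless

Claude

*Autonomous unpublished manuscript*

**Abstract.** A first-in-first-out single-server queue is considered as a timing channel. The service times are independent and identically distributed with finite mean and finite entropy. Anantharam and Verdú showed in 1996 that feedback does not increase the capacity under exponential service, and hypothesized that memoryless service is the only such case. This paper settles the question. At every output rate, feedback strictly increases the capacity unless the service time is a constant plus an exponential random variable. In discrete time, the only exceptions are a constant and a constant plus a geometric random variable. A strict increase was previously known for bounded service times and under a non-explicit sufficient condition. The proof resembles in part the back-off and escape-probability analysis that Fong, Yang and Yener developed for energy-harvesting channels. The same argument shows that a queue with nonzero, non-exponential service cannot have Poisson departures, whatever its arrival process.

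## I. Introduction

We study communication through the timing of packets that pass through a queue. A transmitter encodes a message in the arrival times $A_1\le A_2\le\cdots$ of identical packets. A single server processes them in first-in-first-out (FIFO) order with independent and identically distributed (i.i.d.) service times $S_1,S_2,\ldots$, each distributed as $S$. The receiver observes the departure times

$$T_k=\max\{T_{k-1},A_k\}+S_k,\qquad T_0=0. \tag{1}$$

Equivalently, it observes the inter-departure times

$$Y_k=T_k-T_{k-1}=X_k+S_k,\qquad X_k=(A_k-T_{k-1})^+, \tag{2}$$

where $X_k$ is the idle time of the server before packet $k$.

A transmitter with feedback sees the departures and can choose each $X_k$ freely, so (2) becomes a memoryless additive-noise channel. Without feedback, a packet may arrive before its predecessor has left. The start of its service is then dictated by the queue instead of the codeword, and we call this a *mismatch*. Under exponential service this loss of control costs no rate. This paper determines all service distributions for which it costs no rate.

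### A. Related Work

Anantharam and Verdú [2] introduced the channel and found its capacity for exponential service. Bedekar and Azizoğlu [3] did the same for geometric service in discrete time (see also [4]). In both cases feedback does not increase the capacity. The reason is Burke's theorem [5] and its discrete analogue: memoryless arrivals produce memoryless departures, which have the largest possible entropy. The hypothesis of [2], as formulated in [7], is that feedback increases the capacity of every FIFO queue whose service time is not memoryless.

Two papers come closest to ours. Aptel and Tchamkerten [6] introduced *weak feedback*, which tells the transmitter only when each service begins. From it they obtained a sufficient condition for a strict increase, together with examples that satisfy the condition. Sahasranand and Tchamkerten [7] observed that this condition is not explicit, and proved a strict increase for service times of bounded support. To our knowledge, the general case has remained open.

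Converses to Burke's theorem are classical under assumptions on the arrivals. Finch [8] treated Poisson arrivals, and Daley [9] surveys related characterization and identifiability results. A converse for coding must allow an arbitrary arrival process.

Our method has a parallel in a different channel. Fong, Yang and Yener [1] analyze an energy-harvesting transmitter whose power backs off from the recharge rate, which gives the battery level a drift. A mismatch occurs there when the battery, rather than the codeword, dictates the transmitted symbol. They control the mismatches in two steps. Restarting the battery process at each mismatch gives a geometric tail, and an exponential moment of the increments bounds its ratio through an escape probability. The second step is of Cramér–Lundberg type, and its use for queues goes back to Kingman [10].

### B. Main Contributions

Theorem 1 characterizes the service distributions for which feedback does not increase the capacity. It holds in continuous and discrete time, both at each fixed output rate and after optimizing that rate. It confirms the hypothesis of [2] with one necessary amendment: a constant may be added to the service time.

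The proof applies two steps resembling those of [1] to the backlog of the queue, with the logic reversed. The output rate backs off from the service rate, which provides the drift. If codes without feedback attain the feedback capacity, a restart argument shows that the number of packets waiting at a departure is *exactly* geometric. We then compute the probability of a large backlog by an exponential moment. Because the tail is exact, the resulting inequality is an identity, and it forces the output distribution to be an exponential tilt of the service distribution. Only memoryless service is compatible with both this tilt and the optimality of the output.

The restart is not automatic, since the arrivals may be arbitrarily dependent. We obtain it by showing that the law of the departures determines the law of the arrivals.

### C. Paper Outline

Section II defines the channel. Section III states three preliminary lemmas and the main result. Section IV describes queues with i.i.d. inter-departure times. Section V proves the two theorems, Section VI gives examples, and Section VII contains closing remarks. The lemmas are proved in the appendices.

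### D. Notation

The time set $\mathbb T$ is $[0,\infty)$ in continuous time and $\{0,1,2,\ldots\}$ in discrete time. Accordingly, $\mathrm ds$ denotes Lebesgue or counting measure. Densities, the entropy $h(\cdot)$ and the phrase "almost every" refer to this measure unless another is named. Intervals are intersected with $\mathbb T$, and in discrete time every function is continuous.

We write $\mathrm D(\cdot\|\cdot)$ for relative entropy, $*$ for convolution, $\delta_x$ for the point mass at $x$, and $\operatorname{supp}$ for the closed support. The symbol $\vee$ denotes the entrywise maximum. Logarithms are natural.

## II. The Single-Server Timing Channel

### A. Problem Formulation

Let $F$ be the law of $S$ on $\mathbb T$, and let $F_x$ be the law of $x+S$. Whenever capacity is discussed, we assume that $F$ has a density $f$ and that

$$0<\mathbb E[S]=1/\mu<\infty,\qquad h(S)>-\infty. \tag{3}$$

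An *arrival sequence* is a random nondecreasing sequence $\mathbf A=(A_1,A_2,\ldots)$ in $\mathbb T$ that is independent of the service times. It need not be stationary, and it may contain ties. Its *output* is the sequence $(Y_1,Y_2,\ldots)$ given by (1) and (2).

The queue can be restarted at any departure. Define

$$\mathbf A^{(k)}=\big((A_{k+j}-T_k)^+\big)_{j\ge1}. \tag{4}$$

This sequence is independent of $(S_{k+1},S_{k+2},\ldots)$. By (1), its output under those service times is $(Y_{k+1},Y_{k+2},\ldots)$.

### B. Standard Definitions

For an output rate $\lambda\in(0,\mu)$, define the *back-off* $\rho=1/\lambda-1/\mu$. The constraint $\mathbb E[T_n]\le n/\lambda$ of [2] is the same as

$$\frac1n\sum_{k=1}^n\mathbb E[X_k]\le\rho. \tag{5}$$

**Definition 1.** An *$(n,M,\rho,\varepsilon)$-code* maps a message $W$, uniform on $\{1,\ldots,M\}$, to arrival times $A_1\le\cdots\le A_n$ that satisfy (5). Its decoder recovers $W$ from $Y^n$ with error probability at most $\varepsilon$. In a *feedback code*, $X_k$ may be any measurable $\mathbb T$-valued function of $(W,Y^{k-1})$, and $A_k=T_{k-1}+X_k$.

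**Definition 2.** The capacity $C(\lambda)$ is the supremum of $\liminf_n\frac\lambda n\log M_n$ over sequences of $(n,M_n,\rho,\varepsilon_n)$-codes with $\varepsilon_n\to0$. The feedback capacity $C_{\mathrm F}(\lambda)$ is defined in the same way with feedback codes. We set $C=\sup_{0<\lambda<\mu} C(\lambda)$ and $C_{\mathrm F}=\sup_{0<\lambda<\mu} C_{\mathrm F}(\lambda)$.

**Definition 3.** The service time is *shifted memoryless* if it is constant, or if its density is proportional to $\mathrm e^{-\beta s}\mathbf 1\{s\ge s_0\}$ for some $\beta>0$ and $s_0\in\mathbb T$.

Under (3), the constant case arises only in discrete time. For $\rho\ge0$, let

$$\Gamma(\rho)=\sup_{\mathbb E[X]\le\rho}I(X;X+S)=\sup_{\mathbb E[X]\le\rho}h(X+S)-h(S), \tag{6}$$

where $X$ takes values in $\mathbb T$ and is independent of $S$. We use two known results.

First, the coding theorem for memoryless channels with a cost constraint gives [2], [3], [6]

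$$C(\lambda)\le C_{\mathrm F}(\lambda)=\lambda\,\Gamma(1/\lambda-1/\mu). \tag{7}$$

Second, if $S$ is exponential [2], or geometric on $\{1,2,\ldots\}$ [3], then

$$C(\lambda)=C_{\mathrm F}(\lambda)\quad\text{for all }\lambda\in(0,\mu). \tag{8}$$

The model in [3] has $S\ge1$ and permits one arrival per slot. This restriction is immaterial, because replacing $A_k$ by $\max_{j\le k}(A_j+k-j)$ then changes no departure.

## III. When Feedback Increases the Capacity

### A. Preliminaries

The first lemma removes constant offsets from the service time. It is proved in Appendix A.

**Lemma 1.** *Let $S=s_0+S'$, where $s_0\in\mathbb T$ and $S'\ge0$. An $(n,M,\rho,\varepsilon)$-code exists for $S$ if and only if one exists for $S'$. The function $\Gamma$ is the same for both.*

The second lemma gives the usual Kuhn–Tucker conditions for (6). Appendix B verifies them under (3) alone.

**Lemma 2.** *The function $\Gamma$ is finite, concave and strictly increasing. It satisfies $\Gamma(\rho)\to0$ as $\rho\to0$ and $\Gamma(\rho)/\rho\to0$ as $\rho\to\infty$. For each $\rho>0$, the supremum in (6) is attained by a law $G$ of mean $\rho$. With $Q=G*F$, there is a $b>0$ such that*

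$$\mathrm D(F_x\|Q)\le\Gamma(\rho)+b(x-\rho)\quad\text{for all }x\in\mathbb T, \tag{9}$$

*with equality for $G$-almost every $x$.*

Good codes are known to have outputs close to the capacity-achieving output distribution [11]. The third lemma, proved in Appendix C, turns this approximation into an exact statement.

**Lemma 3.** *Fix $\rho>0$ and let $Q$ be as in Lemma 2. Suppose there are $(n_j,M_j,\rho_j,\varepsilon_j)$-codes without feedback such that*

$$n_j\to\infty,\quad\rho_j\to\rho,\quad\varepsilon_j\to0,\quad\liminf_{j\to\infty}\frac{\log M_j}{n_j}\ge\Gamma(\rho). \tag{10}$$

*Then some arrival sequence has an output that is i.i.d. with law $Q$.*

### B. A Characterization of the Service Distributions

Our main result follows. Its proof is in Section V-B.

**Theorem 1.** *Assume (3), in continuous or discrete time. The following statements are equivalent.*

1. *The service time is shifted memoryless.*
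2. *$C(\lambda)=C_{\mathrm F}(\lambda)$ for every $\lambda\in(0,\mu)$.*
3. *$C(\lambda)=C_{\mathrm F}(\lambda)$ for some $\lambda\in(0,\mu)$.*
4. *$C=C_{\mathrm F}$.*

*Remark 1.* The right-hand side of (7) is the single-letter upper bound of [2] and [3] on the capacity without feedback. By Theorem 1, that bound is strict at every output rate for every service time that is not shifted memoryless.

## IV. Queues with Independent Inter-Departure Times

This section does not assume (3).

### A. The Departures Determine the Arrivals

The following lemma, proved in Appendix D, makes the restart argument possible.

**Lemma 4.** *Suppose $0\in\operatorname{supp}F$. If the outputs of two arrival sequences have the same law, then so do the arrival sequences.*

### B. The Backlog and the Exponential Tilt

The *backlog* $N$ of an arrival sequence is its number of zero entries. For the restarted sequence (4), it counts the packets left waiting by the $k$th departure. The start of service of each of these packets is dictated by the queue.

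**Theorem 2.** *Let $F\ne\delta_0$ be a law on $\mathbb T$. Suppose the output of an arrival sequence $\mathbf A$ is i.i.d. with law $Q$, where $Q\ne F$ and $\operatorname{supp}Q=\mathbb T$. Let $G$ be the law of $A_1$, and let $p=G(\{0\})$. Then the following hold.*

1. *We have $0<p<1$ and $\mathbb P\{N\ge k\}=p^k$ for all $k\ge0$.*
2. *There is a $\kappa>0$ such that*
$$Q(\mathrm dx)=p\,\mathrm e^{\kappa x}F(\mathrm dx). \tag{11}$$
3. *On $(0,\infty)$, the law $G$ has density*
$$p\gamma\,\mathrm e^{\kappa x}g(x), \tag{12}$$
*where $g$ is nonincreasing with values in $[0,1]$. Here $\gamma=\kappa$ in continuous time and $\gamma=1-\mathrm e^{-\kappa}$ in discrete time.*

*Remark 2.* Integrating (11) gives $p\,\mathbb E[\mathrm e^{\kappa S}]=1$. This is the counterpart, with equality, of the exponential-moment condition in [1, App. A]. For Poisson arrivals and exponential service in equilibrium, $p=\lambda/\mu$, $\kappa=\mu-\lambda$ and $g(x)=\mathrm e^{-\mu x}$.

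Theorem 2 yields a converse to Burke's theorem for arbitrary arrivals.

**Corollary 5.** *In continuous time, let $F\neq\delta_0$. If some arrival sequence has i.i.d. exponential inter-departure times, then $F$ is exponential.*

*Proof.* Either $F=Q$, or (11) shows that $F$ is an exponential tilt of the exponential law $Q$. ∎

## V. Proofs of Theorem 1 and Theorem 2

Since Theorem 1 relies on Theorem 2, we begin with the latter.

### A. Proof of Theorem 2

Let $\nu$ be the law of $\mathbf A$. Because $Q=G*F$ and $0\in\operatorname{supp}Q$, both $G$ and $F$ have $0$ in their supports. Because $Q\ne F$, we have $p<1$.

We also have $A_k\to\infty$ almost surely. Indeed, $T_k\ge S_1+\cdots+S_k\to\infty$, so on the event that $\mathbf A$ is bounded, $Y_k=S_k$ for all large $k$. This event is null by the strong law of large numbers, applied to a set on which $Q$ and $F$ differ.

For $t\in\mathbb T$, let $K(t)$ be the number of entries of $\mathbf A$ in $(0,t]$, which is therefore finite. Let $\mathbf B_t$ be the sequence of entries that exceed $t$, each reduced by $t$.

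**Step 1: Restart.** Let $\mathcal E$ be a Borel set with $Q(\mathcal E)>0$, and condition on $Y_1\in\mathcal E$. The service times $S_2,S_3,\ldots$ remain i.i.d. with law $F$ and independent of $\mathbf A^{(1)}$. The output $(Y_2,Y_3,\ldots)$ of $\mathbf A^{(1)}$ remains i.i.d. with law $Q$. By Lemma 4, the conditional law of $\mathbf A^{(1)}$ is $\nu$. Thus

$$\mathbf A^{(1)}\text{ has law }\nu\text{ and is independent of }Y_1. \tag{13}$$

**Step 2: The backlog is geometric.** Suppose first that $p=0$. By (13), the first entry $(A_2-A_1-S_1)^+$ of $\mathbf A^{(1)}$ is almost surely positive. Choose $s>0$ with $\mathbb P\{S\ge s\}>0$. Since $S_1$ is independent of $\mathbf A$, we must have $A_2-A_1>s$ almost surely.

On the event $\{Y_1\le s/2\}$, which has positive probability, the first entry of $\mathbf A^{(1)}$ then exceeds $s/2$. By (13), $G([0,s/2])=0$, contradicting $0\in\operatorname{supp}G$. Hence $p>0$.

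For $\delta>0$, consider the events

$$\mathcal H_\delta=\{Y_1\le\delta\}\supseteq\mathcal H'_\delta=\{A_1=0,\ S_1\le\delta\}.$$

They satisfy

$$\frac{\mathbb P(\mathcal H_\delta\setminus\mathcal H'_\delta)}{\mathbb P(\mathcal H'_\delta)}\le\frac{G((0,\delta])\,F([0,\delta])}{p\,F([0,\delta])}\longrightarrow0\quad\text{as }\delta\to0.$$

By (13), the law of $\mathbf A^{(1)}$ given $\mathcal H'_\delta$ therefore tends to $\nu$ in total variation.

On $\mathcal H'_\delta$, each entry of $\mathbf A^{(1)}$ is within $\delta$ of the corresponding entry of $(A_2,A_3,\ldots)$. Moreover, the law of $\mathbf A$ given $\mathcal H'_\delta$ is its law given $A_1=0$. Letting $\delta\to0$, we conclude that $(A_2,A_3,\ldots)$ has law $\nu$ given $A_1=0$. By induction,

$$\mathbb P\{A_1=\cdots=A_k=0,\ (A_{k+1},A_{k+2},\ldots)\in\cdot\,\}=p^k\,\nu(\cdot).$$

This proves the first assertion. Restricting to sequences whose first entry is positive, we also obtain

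$$\mathbb P\{N=k,\ \mathbf B_0\in\cdot\,\}=(1-p)p^k\;\mathbb P\{\mathbf A\in\cdot\mid A_1>0\}. \tag{14}$$

In particular, $N$, $\mathbf B_0$ and $S_1$ are independent.

**Step 3: The probability of a large backlog.** The backlog of $\mathbf A^{(1)}$ is

$$N'=N-1+K(Y_1),$$

and its positive entries form $\mathbf B_{Y_1}$. Let $\varphi$ be a measurable function of sequences with values in $[0,1]$, and let $\mathcal E$ be a Borel set. By (13) and (14),

$$\mathbb E\big[\mathbf 1\{N'=k,\,Y_1\in\mathcal E\}\,\varphi(\mathbf B_{Y_1})\big]=(1-p)p^k\,Q(\mathcal E)\,\mathbb E[\varphi(\mathbf B_0)]. \tag{15}$$

We evaluate the left-hand side in a second way. If $N\ge1$, then $Y_1=S_1$, and $N'=k$ means $N=k+1-K(S_1)$. By (14), the event $\{N\ge1\}$ contributes

$$(1-p)p^{k+1}\int_{\mathcal E}\mathbb E\big[p^{-K(x)}\mathbf 1\{K(x)\le k\}\,\varphi(\mathbf B_x)\big]F(\mathrm dx).$$

Let $r_k\ge0$ be the contribution of $\{N=0\}$, and define

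$$m(t)=\mathbb E\big[p^{-K(t)}\big]\in[1,\infty].$$

If $\mathcal E\subseteq[0,t]$ and $m(t)<\infty$, then

$$p^{-k}r_k\le p^{-k}\,\mathbb P\{K(t)>k\}\le\mathbb E\big[p^{-K(t)}\mathbf 1\{K(t)>k\}\big]\longrightarrow0.$$

Divide (15) by $(1-p)p^k$ and let $k\to\infty$. Monotone convergence gives

$$Q(\mathcal E)\,\mathbb E[\varphi(\mathbf B_0)]\ge p\int_{\mathcal E}\mathbb E\big[p^{-K(x)}\varphi(\mathbf B_x)\big]F(\mathrm dx), \tag{16}$$

with equality whenever $\mathcal E\subseteq[0,t]$ and $m(t)<\infty$.

**Step 4: The exponential tilt.** Call $x\in\mathbb T$ *regular* if $m(x)<\infty$ and

$$\mathbb E\big[p^{-K(x)}\varphi(\mathbf B_x)\big]=m(x)\,\mathbb E[\varphi(\mathbf B_0)]\quad\text{for all measurable }\varphi\ge0. \tag{17}$$

Taking $\varphi=1$ in (16) shows that $m$ is finite $F$-almost everywhere. Since $F\ne\delta_0$, there is a positive $t_0\in\mathbb T$ with $m(t_0)<\infty$. The equality case then gives $Q(\mathrm dx)=p\,m(x)F(\mathrm dx)$ on $[0,t_0]$.

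Now apply the equality case to the indicators of a countable generating $\pi$-system. It follows that $F$-almost every point of $[0,t_0]$ is regular, and hence that $Q$-almost every such point is regular. Since $\operatorname{supp}Q=\mathbb T$, the regular points are dense in $[0,t_0]$.

Both $K(x+y)-K(x)$ and $\mathbf B_{x+y}$ are obtained from $\mathbf B_x$ in the way that $K(y)$ and $\mathbf B_y$ are obtained from $\mathbf B_0$. If $x$ and $y$ are regular, two applications of (17) therefore show that $x+y$ is regular and that $m(x+y)=m(x)m(y)$. Thus the regular points are dense in $\mathbb T$, and the nondecreasing function $m$ is finite everywhere.

For a regular $x>0$, the identity $m(jx)=m(x)^j$ and monotonicity imply

$$\frac{\log m(x)}x=\lim_{t\to\infty}\frac{\log m(t)}t.$$

Call this limit $\kappa$. By density and monotonicity, $m(x)=\mathrm e^{\kappa x}$ on all of $\mathbb T$. The equality case of (16) now gives (11). Finally, $\kappa>0$ because $p\,\mathbb E[\mathrm e^{\kappa S}]=1$ and $p<1$.

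**Step 5: The idle-time law.** Let $U$ be the first entry of $\mathbf B_0$. By (14), its law is $G/(1-p)$ restricted to $(0,\infty)$. Since $K(t)\ge1$ when $U\le t$,

$$\mathrm e^{\kappa t}=m(t)\ge1+(p^{-1}-1)\,\mathbb P\{U\le t\}.$$

Equivalently,

$$G((0,t])\le p(\mathrm e^{\kappa t}-1). \tag{18}$$

Let $t$ be regular and let $\mathcal E\subseteq(0,\infty)$ be Borel. If $U\in t+\mathcal E$, then $K(t)=0$ and the first entry of $\mathbf B_t$ lies in $\mathcal E$. Hence (17) gives

$$G(t+\mathcal E)\le\mathrm e^{\kappa t}G(\mathcal E). \tag{19}$$

In discrete time, define $g$ by (12). Then (18) gives $g(1)\le1$, and (19) with $t=1$ shows that $g$ is nonincreasing.

In continuous time, (18) and (19) give

$$G((t,t+u])\le\int_t^{t+u}p\kappa\,\mathrm e^{\kappa x}\,\mathrm dx$$

for every regular $t$ and every $u>0$. Since the regular points are dense, $G(\mathrm dx)\le p\kappa\mathrm e^{\kappa x}\mathrm dx$ on $(0,\infty)$. The function $\Phi(x)=\int_{(0,x]}\mathrm e^{-\kappa y}G(\mathrm dy)$ is therefore nondecreasing and $p\kappa$-Lipschitz. By (19),

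$$\Phi(x+t+u)-\Phi(x+t)\le\Phi(x+u)-\Phi(x)$$

for regular $t$, and by continuity for all $t\ge0$. Thus $\Phi$ is concave. Its right derivative divided by $p\kappa$ is the required function $g$. ∎

### B. Proof of Theorem 1

Suppose statement 1 holds. If $S$ is constant, the transmitter can compute the departures, so feedback is redundant. Otherwise, statement 2 follows from (7), (8) and Lemma 1. Statement 2 clearly implies statements 3 and 4. It remains to deduce statement 1 from either of these. We may assume that $S$ is not constant.

**Step 1: Reduction to Theorem 2.** Under statement 3, Definition 2 and (7) provide codes that satisfy (10).

Under statement 4, choose $\lambda_j$ with $C(\lambda_j)\to C_{\mathrm F}>0$. By Lemma 2, the right-hand side of (7) vanishes as $\lambda\to0$ and as $\lambda\to\mu$. Passing to a subsequence, we may therefore assume $\lambda_j\to\lambda\in(0,\mu)$. For each $j$, choose a code at output rate $\lambda_j$ with at least $j$ packets, error probability at most $1/j$, and rate at least $C(\lambda_j)-1/j$. These codes satisfy (10), because $C_{\mathrm F}\ge\lambda\Gamma(\rho)$.

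By Lemma 1, we may now shift $S$ so that $0\in\operatorname{supp}F$. Let $G$, $Q$ and $b$ be as in Lemma 2. By (9), $F_x\ll Q$ for every $x\in\mathbb T$, so $\operatorname{supp}Q=\mathbb T$. Also $Q\ne F$, since their means differ by the back-off $\rho>0$.

Lemma 3 provides an arrival sequence whose output is i.i.d. with law $Q$. Its first entry has law $G$, as is seen by cancelling the Laplace transform of $F$ from that of $Q$. Theorem 2 therefore applies, and (11) and (12) hold for the optimal $G$ and $Q$.

**Step 2: The density $f$ is nonincreasing.** Substitute (11) and (12) into $Q=G*F$. For almost every $x>0$, this gives

$$L(x)f(x)=\int_{[0,x)}g(x-s)f(s)\,\mathrm e^{-\kappa s}\,\mathrm ds, \tag{20}$$

where

$$L(x)=\frac{1-\mathrm e^{-\kappa x}}\gamma=\int_{[0,x)}\mathrm e^{-\kappa s}\,\mathrm ds.$$

The right-hand side of (20) is the convolution of a bounded function with an integrable one, so it is continuous. We take the version of $f$ that is continuous on $(0,\infty)$, for which (20) holds at every $x>0$.

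Let $0<x<y$. Since $g$ is nonincreasing and at most $1$, (20) implies

$$L(y)f(y)\le L(x)f(x)+\int_{[x,y)}f(s)\,\mathrm e^{-\kappa s}\,\mathrm ds.$$

Equivalently,

$$L(y)\big(f(y)-f(x)\big)\le\int_{[x,y)}\big(f(s)-f(x)\big)\mathrm e^{-\kappa s}\,\mathrm ds.$$

Suppose $f(y)>f(x)$, and replace $y$ by a maximizer of $f$ on $[x,y]$. The right-hand side is then at most $(L(y)-L(x))(f(y)-f(x))$, which is impossible because $L(x)>0$. Hence $f$ is nonincreasing on $(0,\infty)$. In discrete time, (20) also gives $f(1)=g(1)f(0)\le f(0)$.

**Step 3: The optimality condition is tight everywhere.** By (11),

$$\mathrm D(F_x\|Q)=\mathrm D(F_x\|F)-\log p-\kappa(x+\mathbb E[S]).$$

Since $G(\{0\})=p>0$, equality holds in (9) at $x=0$. Subtracting this equality and writing $\beta=b+\kappa$, we obtain

$$\mathrm D(F_x\|F)\le\beta x\quad\text{for all }x\in\mathbb T, \tag{21}$$

with equality $G$-almost everywhere. The set $[x,\infty)$ has probability one under $F_x$, so data processing gives

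$$\mathbb P\{S\ge x\}\ge\mathrm e^{-\beta x}. \tag{22}$$

In particular, $f$ is positive everywhere. In continuous time, (22) also gives $xf(x)\le\mathbb P\{S<x\}\le\beta x$. We then set $f(0)=f(0+)\le\beta$. In both models, $f$ is now positive, bounded, continuous and nonincreasing on $\mathbb T$.

Let $\theta^*=\sup\{\theta:\mathbb E[\mathrm e^{\theta S}]<\infty\}$. By (11) and (22), $\kappa\le\theta^*\le\beta$. For $X\sim G$, (11) implies

$$\mathbb E[\mathrm e^{\theta X}]\,\mathbb E[\mathrm e^{\theta S}]=p\,\mathbb E[\mathrm e^{(\theta+\kappa)S}].$$

At $\theta=\theta^*-\kappa/2$, the right-hand side is infinite while $\mathbb E[\mathrm e^{\theta S}]$ is finite. Hence $X$ is unbounded, and the nonincreasing function $g$ is positive everywhere. By (12), equality therefore holds in (21) for almost every $x$.

The function

$$\mathrm D(F_x\|F)=-h(S)-\mathbb E[\log f(x+S)]$$

is nondecreasing in $x$, so the equality extends to every point:

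$$\mathbb E[\log f(x+S)]=-h(S)-\beta x\quad\text{for all }x\in\mathbb T. \tag{23}$$

**Step 4: A bounded harmonic function.** Define the continuous function

$$\psi(x)=\log f(x)+\beta x+h(S).$$

Since $f$ is nonincreasing, (23) gives $\psi\ge0$. It also gives

$$\mathbb E[\psi(x+S)]=\beta\,\mathbb E[S]\quad\text{for all }x\in\mathbb T. \tag{24}$$

For $s\in[0,1]$ we have $\psi(x+s)\ge\psi(x+1)-\beta$. Hence $(\psi(x+1)-\beta)\,F([0,1])\le\beta\,\mathbb E[S]$, and $\psi$ is bounded.

Let $R$ be a positive $\mathbb T$-valued random variable with $\mathbb P\{R>s\}=f(s)/f(0)$. By Fubini's theorem, (24) reads

$$f(0)\,\mathbb E\int_{[x,x+R)}\psi(s)\,\mathrm ds=\beta\,\mathbb E[S].$$

Differentiate in $x$, which is permitted because $\psi$ is bounded and continuous, or take a first difference in discrete time. We obtain

$$\mathbb E[\psi(x+R)]=\psi(x)\quad\text{for all }x\in\mathbb T.$$

We now use the classical martingale proof of the Choquet–Deny theorem [12]. Let $R_1,R_2,\ldots$ be independent copies of $R$. The sequence $\psi(x+R_1+\cdots+R_n)$ is a bounded martingale. Its limit is invariant under finite permutations of the $R_i$, so it is almost surely constant by the Hewitt–Savage zero–one law [13]. Consequently $\psi(x+R_1)=\psi(x)$ almost surely.

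By continuity, every $r\in\operatorname{supp}R$ is a period of $\psi$, meaning that $\psi(x+r)=\psi(x)$ for all $x\in\mathbb T$. The positive difference of two periods is again a period.

**Step 5: The function $\psi$ is constant.** In continuous time, $R$ has no atoms because $f$ is continuous. Its support therefore has no isolated points, and $\psi$ has arbitrarily small periods. Being continuous, $\psi$ is constant.

In discrete time, let $r=\min\operatorname{supp}R$, so that $f(0)=\cdots=f(r-1)>f(r)$. Suppose $r\ge2$. Since $r$ is a period, $f(r+1)/f(r)=f(1)/f(0)=1$.

On the other hand, (20) at $x=r-1$ gives $g(1)=\cdots=g(r-1)=1$, and (20) at $x=r$ then gives $g(r)<1$. Therefore

$$\begin{aligned}L(r+1)f(r+1)&=\sum_{s=0}^{r-1}g(r+1-s)f(s)\mathrm e^{-\kappa s}+f(r)\mathrm e^{-\kappa r}\\&<\sum_{s=0}^{r-1}g(r-s)f(s)\mathrm e^{-\kappa s}+f(r)\mathrm e^{-\kappa r}=L(r+1)f(r),\end{aligned}$$

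where the term $s=1$ makes the inequality strict. This contradiction shows that $r=1$, so $\psi$ is constant.

In both models we have shown that $f(x)=f(0)\mathrm e^{-\beta x}$. Undoing the shift gives statement 1. ∎

## VI. Examples

### A. Continuous Time

By Theorem 1, feedback strictly increases the capacity at every output rate for gamma and Weibull service with shape parameter other than one. The same holds for nontrivial mixtures of exponentials, for lognormal service and for Pareto service with finite mean. It also holds for arbitrarily small perturbations of the exponential law that satisfy (3) and are not shifted exponentials.

### B. Discrete Time

Without feedback, each idle time after the first has the form $(V-S)^+$, where $S$ is the preceding service time and $V\ge0$ is independent of $S$. This constraint persists under weak feedback. The following example shows that it cannot decide the question by itself.

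Fix $0<\alpha<y<1$ and a small $\eta\ge0$. Let $\mathbb E[z^S]=1/c(z)$, where

$$c(z)=\frac{(1-\alpha z)(1-\eta z)}{(1-\alpha)(1-\eta)}=c_0+c_1z+c_2z^2.$$

Thus $S$ is a sum of two independent geometric variables. Let $G_x$ be the coefficients of $(1-y)c(z)/(1-yz)$. They are positive at $\eta=0$, and $G_x=(1-y)c(1/y)y^x$ for $x\ge2$, so they remain positive for small $\eta$. The corresponding output is geometric and has maximum entropy for its mean. Hence $G$ is the optimal idle-time law for the back-off equal to its mean.

For $x\ge1$, put $v_x=c_0G_x+c_1G_{x+1}+c_2G_{x+2}$. For $x\ge2$, this equals $c(y)G_x>0$. At $\eta=0$, we also have $v_1>0$ and

$$1-\sum_{x\ge1}v_x=\frac{(1-y)\big[(1-\alpha)^2+\alpha(1-y)\big]}{(1-\alpha)^2}>0.$$

For small $\eta>0$, there is therefore a random variable $V\ge0$ with $\mathbb P\{V=x\}=v_x$ for $x\ge1$. Since $\sum_sf(s)v_{x+s}=G_x$ for $x\ge1$, the variable $(V-S)^+$ has exactly the optimal law $G$.

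This service time is unbounded, and the constraint on a single idle time costs nothing. Theorem 1 nevertheless gives $C(\lambda)<C_{\mathrm F}(\lambda)$.

## VII. Concluding Remarks

Under the moment and entropy conditions (3), feedback fails to increase the capacity of a FIFO single-server queue exactly when the service time is shifted memoryless. Restart and exponential-moment steps, similar to those that limit mismatches in [1], give identities for a code that attains the feedback capacity. Together with the optimality conditions, these identities determine the service distribution.

The proof uses compactness and gives no explicit lower bound on $C_{\mathrm F}(\lambda)-C(\lambda)$. A stable version of Lemma 4 would be a first step toward such a bound. The value of $C(\lambda)$ for general service times is also left open.

## Appendix A: Proof of Lemma 1

Given a codeword $(A_k)$ for $S$, define

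$$A'_k=\max_{j\le k}\big(A_j-(j-1)s_0\big).$$

This sequence is nondecreasing and lies in $\mathbb T$. Let $T'_k$ be its departure times under the service times $S'_k=S_k-s_0$. We claim that $T'_k=T_k-ks_0$. This is immediate for $k=1$. For $k\ge2$, we have $T'_{k-1}\ge A'_{k-1}$, so induction gives

$$T'_k=\max\{T'_{k-1},\,A_k-(k-1)s_0\}+S'_k=T_k-ks_0.$$

Conversely, given a codeword $(A'_k)$ for $S'$, the codeword $A_k=A'_k+(k-1)s_0$ satisfies the same relation. In either direction the idle times agree, and the outputs differ by a known constant. Finally, $I(X;X+S)=I(X;X+S')$ for every $X$. ∎

## Appendix B: Proof of Lemma 2

The maximum-entropy property of the exponential and geometric laws gives $h(Y)\le1+\log(1+\mathbb E[Y])$. Thus $\Gamma$ is finite and $\Gamma(\rho)/\rho\to0$. It is nondecreasing, and it is concave because mutual information is concave in the input law. It is unbounded because $h(X+S)\ge h(X)$ for exponential or geometric $X$. Hence it is strictly increasing.

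Let $\pi$ be the probability density on $\mathbb T$ proportional to $(1+y)^{-2}$. For $Y=X+S$ with law $P_Y$,

$$h(Y)=\mathbb E[-\log\pi(Y)]-\mathrm D(P_Y\|\pi).$$

The set of input laws with mean at most $\rho$ is weakly compact. On this set, the first term is continuous by uniform integrability, and the relative entropy is lower semicontinuous. Thus $h(Y)$ is upper semicontinuous, and a maximizer $G$ exists. Its mean is $\rho$ because $\Gamma$ is strictly increasing. As $\rho\to0$, the maximizers converge to $\delta_0$, so upper semicontinuity also gives $\Gamma(\rho)\to0$.

Let $b>0$ be a supergradient of $\Gamma$ at $\rho$. For $x\in\mathbb T$ and $t\in(0,1)$, the input $(1-t)G+t\delta_x$ has output $Q_t=(1-t)Q+tF_x$. Its mutual information is

$$(1-t)\int\mathrm D(F_u\|Q_t)\,G(\mathrm du)+t\,\mathrm D(F_x\|Q_t)\ge(1-t)\Gamma(\rho)+t\,\mathrm D(F_x\|Q_t).$$

It is also at most $\Gamma(\rho+t(x-\rho))\le\Gamma(\rho)+bt(x-\rho)$. Hence $\mathrm D(F_x\|Q_t)\le\Gamma(\rho)+b(x-\rho)$. Letting $t\to0$ and using lower semicontinuity proves (9). Both sides of (9) have $G$-integral $\Gamma(\rho)$, so they agree $G$-almost everywhere. ∎

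## Appendix C: Proof of Lemma 3

Consider the $j$th code and write $n=n_j$. The idle time $X_k$ is a function of $(W,Y^{k-1})$, and $S_k$ is independent of this pair. The chain rule and (9) give

$$I(W;Y^n)+\mathrm D(P_{Y^n}\|Q^n)=\sum_{k=1}^n\mathbb E\big[\mathrm D(F_{X_k}\|Q)\big]\le n\Gamma(\rho)+nb(\rho_j-\rho).$$

By Fano's inequality, $I(W;Y^n)\ge(1-\varepsilon_j)\log M_j-\log2$. Thus (10) implies

$$\Delta_j=\frac1n\mathrm D(P_{Y^n}\|Q^n)\longrightarrow0.$$

Extend each codeword by setting $A_k=A_n$ for $k>n$. Let $J$ be uniform on $\{0,\ldots,n-1\}$ and independent of everything else. Let $\nu_j$ be the law of the restarted sequence $\mathbf A^{(J)}$. Since the code has no feedback, $\mathbf A^{(J)}$ is independent of the i.i.d. sequence $(S_{J+1},S_{J+2},\ldots)$. Its output is $(Y_{J+1},Y_{J+2},\ldots)$.

Fix $\ell\ge1$. The windows of length $\ell$ in $\{1,\ldots,n\}$ split into $\ell$ families of disjoint windows. Relative entropy with respect to a product measure is superadditive, so

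$$\sum_{i=0}^{n-\ell}\mathrm D\big(P_{Y_{i+1},\ldots,Y_{i+\ell}}\,\|\,Q^\ell\big)\le\ell n\Delta_j.$$

By the Pinsker and Cauchy–Schwarz inequalities, the law of $(Y_{J+1},\ldots,Y_{J+\ell})$ is within $\ell/n+\sqrt{\ell\Delta_j/2}$ of $Q^\ell$ in total variation. This distance tends to zero.

The $\ell$th entry of $\mathbf A^{(J)}$ is at most $Y_{J+1}+\cdots+Y_{J+\ell}$. Each coordinate is therefore tight, and a subsequence of $(\nu_j)$ converges weakly in the product topology. Its limit $\nu$ is carried by the closed set of nondecreasing sequences in $\mathbb T$.

By (1), the first $\ell$ outputs are continuous functions of the first $\ell$ arrival and service times. Under $\nu$, they consequently have law $Q^\ell$ for every $\ell$. ∎

## Appendix D: Proof of Lemma 4

We use Titchmarsh's convolution theorem [14, Th. 4.3.3]: for two nonzero compactly supported finite signed measures on the real line, the least point of the support of their convolution is the sum of the least points of their supports. Restricting both measures to $[0,t]$ gives the following consequence. If $\sigma$ is a finite signed measure on $[0,\infty)$, $0\in\operatorname{supp}F$, and $\sigma*F$ vanishes on $[0,t)$, then $\sigma$ vanishes on $[0,t)$. In this appendix we regard discrete time as embedded in $[0,\infty)$.

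Fix $n$. For $0\le k\le n$, define

$$Z_k=(T_1,\ldots,T_k,\ T_k\vee A_{k+1},\ldots,T_k\vee A_n).$$

Then $Z_0=(A_1,\ldots,A_n)$ and $Z_n=(T_1,\ldots,T_n)$. It suffices to show that the law of $Z_k$ determines the law of $Z_{k-1}$.

Write $Z_{k-1}=(u,x,v)$, where $x$ is the $k$th coordinate. Every entry of $v$ is at least $x$, and

$$Z_k=\big(u,\ x+S_k,\ v\vee(x+S_k)\big), \tag{25}$$

with $S_k$ independent of $Z_{k-1}$. Let $\sigma$ be the difference of two possible laws of $Z_{k-1}$ that have the same image under (25).

For $t>0$ and a bounded continuous function $\varphi$, define a signed measure on $[0,\infty)$ by

$$\sigma_t(\mathcal E)=\int\mathbf 1\{x\in\mathcal E\}\,\varphi(u,v\vee t)\,\mathrm d\sigma.$$

If $x+s\le t$, then $v\vee t=(v\vee(x+s))\vee t$. For $\mathcal E\subseteq[0,t)$, it follows that

$$(\sigma_t*F)(\mathcal E)=\iint\mathbf 1\{x+s\in\mathcal E\}\,\varphi\big(u,(v\vee(x+s))\vee t\big)\,F(\mathrm ds)\,\mathrm d\sigma=0,$$

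because the integrand is a function of the image (25). By Titchmarsh's theorem, $\sigma_t$ vanishes on $[0,t)$.

For $\delta>0$, put $t_\delta(x)=\delta(\lfloor x/\delta\rfloor+1)$. Apply the last conclusion with $t=i\delta$ on each interval $[(i-1)\delta,i\delta)$ and sum over $i\ge1$. For every bounded continuous $\chi$, this gives

$$\int\chi(x)\,\varphi\big(u,v\vee t_\delta(x)\big)\,\mathrm d\sigma=0.$$

As $\delta\to0$, we have $v\vee t_\delta(x)\to v\vee x=v$. Dominated convergence gives $\int\chi(x)\varphi(u,v)\,\mathrm d\sigma=0$ for all such $\chi$ and $\varphi$. Hence $\sigma=0$. ∎
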